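\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\JM}{{\mathbb J}}
\newcommand{\dS}{{\dot S}}
\newcommand{\dSr}{{\dot S}_{\rm r}}
\newcommand{\Sl}{\Sigma_{\rm loc}}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}

\title{Quantum Fluctuations of Entropy Production at Finite Time\\
in the Landauer-B\"uttiker State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All moments of the entropy production of a two-terminal fermionic junction are known to be
non-negative in the zero frequency limit. We remove this limit. For any scattering matrix,
temperatures and chemical potentials, and for any non-negative time window, the time-resolved entropy
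production $\Sigma$ obeys $\langle\Sigma^n\rangle\geq\langle\Sigma\rangle^n\geq0$. At any finite
bandwidth, the event $\Sigma\geq x$ is moreover at least as probable as $\Sigma\leq-x$. For an
isothermal point contact with linear dispersion, $\Sigma$ is the smeared local entropy production. In
general the two operators differ in their matrix elements between unequal energies. This difference is
essential: in the Schr\"odinger junction the local operator has a negative third moment at short times
if particles flow from the cold to the hot reservoir. For a junction of two interacting
Tomonaga-Luttinger wires we prove that all connected correlation functions of the local operator are
non-negative at all frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The second principle of thermodynamics fixes the sign of the mean entropy production in a steady
state. In a quantum system the entropy production is an operator, and one may ask whether its
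fluctuations are constrained as well. Wire junctions are well suited to this question, because their
steady states are known exactly \cite{L57,B86}.

We consider two semi-infinite leads $L_i$, joined at $x=0$ by a scatterer with unitary matrix $\SM$.
The lead $L_i$ is fed by a reservoir $R_i$ with inverse temperature $0<\beta_i<\infty$ and chemical
potential $\mu_i$. In the resulting Landauer-B\"uttiker (LB) state the mean entropy production is
non-negative \cite{N07}. Mintchev, Santoni and Sorba \cite{MSS17} went beyond the mean. Studying the
local entropy production operator $\dS$ at zero frequency, they associated a probability distribution
with each energy $\omega$ and proved that its moments satisfy
\begin{equation}
{\cal M}_n(\omega)\geq0\,,\qquad n=1,2,\dots
\label{old}
\end{equation}
The same property was later found for bosons \cite{MSS18,MS20} and for states built from mixtures of
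Gibbs distributions \cite{M22}.

These results concern one energy at a time. A measurement of finite duration couples different
energies, and its moments are not determined by the ${\cal M}_n$. At finite frequency there are
explicit formulae for current correlators of low order \cite{SHP06}. There are also fluctuation
theorems at finite time \cite{JOPP,BBJPP,TKAS}, but they refer to the difference of two successive
measurements, whose statistics is not that of the integrated operator \cite{BGL10}. We are not aware
of an earlier finite time counterpart of (\ref{old}).

Our analysis has two ingredients:

\medskip
(i) a time window $f(t)$, which is a real Schwartz function unless otherwise stated, with Fourier
transform $\hat f(\nu)=\int\rd t\,\e^{\ri\nu t}f(t)$;

(ii) a time-resolved entropy production $\dSr(t)$, defined in (\ref{Sr}), which has the same time
integral as $\dS(t)$.
\medskip

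\noindent They define the observables
\begin{equation}
\Sigma[f]=\int\rd t\,f(t)\,\dSr(t)\,,\qquad \Sl[f]=\int\rd t\,f(t)\,\dS(t)\,.
\label{smear}
\end{equation}
We establish three results.

\medskip
(a) For {\it any} $\SM(\omega)$, $\beta_i$, $\mu_i$ and {\it any} window $f\geq0$, however short,
\begin{equation}
\langle\Sigma[f]^n\rangle\geq\langle\Sigma[f]\rangle^n\geq0\,,\qquad n=1,2,\dots
\label{main}
\end{equation}
This follows from a property of the whole distribution. At any finite bandwidth, and then for any
integrable $f\geq0$,
\begin{equation}
\Prob(\Sigma[f]\geq x)\geq\Prob(\Sigma[f]\leq-x)\qquad\text{for all }x\in\RR\,.
\label{tails}
\end{equation}
For a point contact with linear dispersion and $\beta_1=\beta_2$ one has $\dSr=\dS$, so that
(\ref{main}) holds for the local operator at any transmission and voltage.

(b) In the Schr\"odinger junction of \cite{MSS17}, one cannot replace $\Sigma$ by $\Sl$ in
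(\ref{main}). At the critical points, $\langle\Sl[f]^3\rangle<0$ for all sufficiently short Gaussian
windows if the particle current flows from the cold to the hot reservoir.

(c) For two interacting Tomonaga-Luttinger (TL) wires joined at the conducting fixed point, and for
any $\beta_i$ and $\mu_i$, all connected correlation functions of the {\it local} operator are
non-negative at {\it all} frequencies. Consequently $\Sl[f]$ obeys (\ref{main}) whenever
$\hat f\geq0$.
\medskip

The bound (\ref{old}) is the one-mode case of the inequality behind (a). The many-mode case rests on
the stochastic monotonicity of determinantal measures, due to Lyons \cite{Ly03} and to Borcea,
Br\"and\'en and Liggett \cite{BBL09}. We apply it conditionally, to two correlated species of fermions
whose occupations change in opposite directions.

Section II introduces the operators and the state. In section III we discuss the correlation
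functions and state (b) quantitatively. Section IV contains the proof of (a) and its extension to other
states, and section V the proof of (c). Section VI lists the cases which remain open. Two technical
arguments are given in the appendices.

\section{Preliminaries}

\subsection{Currents, entropy production and the LB state}

We set $\hbar=k_{\rm B}=1$. The incoming fermions are described by $a=(a_1,a_2)$, with
$[a_i(\omega),a_j^*(\omega')]_+=2\pi\delta_{ij}\delta(\omega-\omega')$, and the outgoing ones by
$\SM(\omega)a(\omega)$. The energy ranges over $I=(0,\infty)$ for Schr\"odinger leads and over $I=\RR$
for leads with linear dispersion. No symmetry of $\SM$ is assumed. The LB state is the gauge invariant
quasi-free state with
\begin{equation}
\langle a_i^*(\omega)a_j(\omega')\rangle=2\pi\delta_{ij}\delta(\omega-\omega')\,d_i(\omega)\,,\qquad
d_i=\frac1{1+\e^{\gamma_i}}\,,\qquad\gamma_i=\beta_i(\omega-\mu_i)\,.
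\label{LB}
\end{equation}
We use the abbreviations
\begin{equation}
g=\gamma_2-\gamma_1\,,\qquad D=d_1-d_2\,,\qquad\tau=|\SM_{12}|^2\,,\qquad
\TM=P-\SM^*P\,\SM\,,\qquad P={\rm diag}(1,0)\,.
\end{equation}
Since the Fermi function is decreasing, $g(\omega)$ and $D(\omega)$ have the same sign.

Let $j_i$ and $\theta_i$ be the particle and energy currents in $L_i$, directed towards the junction
and evaluated at $x=0$. They obey $j_1+j_2=\theta_1+\theta_2=0$. The local entropy production
\cite{MSS17} is
\begin{equation}
\dS=-\sum_{i=1}^2\beta_i(\theta_i-\mu_ij_i)=(\beta_2-\beta_1)\,\theta_1+(\beta_1\mu_1-\beta_2\mu_2)\,j_1\,.
\label{dS}
\end{equation}

We shall refer to two realisations. In the {\it Dirac junction} the dispersion is linear, $\SM$ is
constant, and
\begin{equation}
j_1(t)=\psi^*(t)\,\TM\,\psi(t)\,,\qquad\psi(t)=\int_I\frac{\rd\omega}{2\pi}\,\e^{-\ri\omega t}a(\omega)\,.
\label{dirac}
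\end{equation}
In the {\it Schr\"odinger junction} without bound states, the field at $x\leq0$ is the superposition
of the waves $(m/k)^{1/2}[\e^{\ri kx}+\e^{-\ri kx}\SM]\,a\,\e^{-\ri\omega t}$, with $\omega=k^2/2m$.
The energy current of \cite{MSS17} has the kernel of the particle current multiplied by
$(\omega+\omega')/2$. Hence
\begin{align}
\dS(t)&=\int_{I^2}\frac{\rd\omega\,\rd\omega'}{(2\pi)^2}\,\e^{\ri(\omega-\omega')t}\,
g\Big(\frac{\omega+\omega'}2\Big)\,a^*(\omega)\,\JM(\omega,\omega')\,a(\omega')\,,
\label{schr}\\
2\,\JM(\omega,\omega')&=\Big(\frac{\omega'}\omega\Big)^{1/4}[\II+\SM(\omega)]^*P\,[\II-\SM(\omega')]
+\Big(\frac\omega{\omega'}\Big)^{1/4}[\II-\SM(\omega)]^*P\,[\II+\SM(\omega')]\,.
\label{J}
\end{align}
Notice that $\JM(\omega,\omega)=\TM(\omega)$. In both junctions, therefore,
\begin{equation}
\int\rd t\,\dS(t)=\int_I\frac{\rd\omega}{2\pi}\,g\,a^*\,\TM\,a\,.
\label{total}
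\end{equation}

\subsection{Time-resolved entropy production}

Following Levitov and Lesovik \cite{LL92}, we diagonalise $\TM$. Unitarity gives
$\TM_{11}=-\TM_{22}=\tau$ and $|\TM_{12}|^2=\tau(1-\tau)$. The state (\ref{LB}) is insensitive to the
phase of $a_2(\omega)$, which we choose so that $\TM_{12}\geq0$. In terms of Pauli matrices,
\begin{equation}
\TM=\sqrt\tau\,(\sigma_z\cos\vartheta+\sigma_x\sin\vartheta)\,,\qquad
\cos\vartheta=\sqrt\tau\,,\quad\sin\vartheta=\sqrt{1-\tau}\,.
\label{T}
\end{equation}
The eigenvalues $\pm\sqrt\tau$ belong to the modes
\begin{equation}
b_\uparrow=a_1\cos\tfrac\vartheta2+a_2\sin\tfrac\vartheta2\,,\qquad
b_\downarrow=-a_1\sin\tfrac\vartheta2+a_2\cos\tfrac\vartheta2\,.
\end{equation}
We set $(b_+,b_-)=(b_\uparrow,b_\downarrow)$ where $g\geq0$, and
$(b_+,b_-)=(b_\downarrow,b_\uparrow)$ where $g<0$. Then
\begin{equation}
g\,a^*\TM\,a=s\,(b_+^*b_+-b_-^*b_-)\,,\qquad s(\omega)=\sqrt{\tau(\omega)}\,|g(\omega)|\,.
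\end{equation}
A fermion of species $\pm$ thus contributes $\pm s$ to the entropy. From (\ref{LB}) one gets
$\langle b_\alpha^*(\omega)b_{\alpha'}(\omega')\rangle=2\pi\delta(\omega-\omega')K_{\alpha\alpha'}(\omega)$,
where
\begin{equation}
K=\frac12\begin{pmatrix}d_1+d_2+\sqrt\tau\,|D|&-\sqrt{1-\tau}\,D\\
-\sqrt{1-\tau}\,D&d_1+d_2-\sqrt\tau\,|D|\end{pmatrix}\,.
\label{K}
\end{equation}
The two species are correlated, unless $\tau=1$ or $D=0$.

The time-resolved entropy production is the difference of their weighted arrival rates,
\begin{equation}
\dSr(t)=\Psi_+^*(t)\Psi_+(t)-\Psi_-^*(t)\Psi_-(t)\,,\qquad
\Psi_\pm(t)=\int_I\frac{\rd\omega}{2\pi}\,\e^{-\ri\omega t}\sqrt{s(\omega)}\;b_\pm(\omega)\,.
\label{Sr}
\end{equation}
The kernels of $\dSr$ and $\dS$ agree at $\omega=\omega'$, so both operators have the time integral
(\ref{total}). Between unequal energies, (\ref{Sr}) uses a geometric mean of the weights where
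(\ref{schr}) uses arithmetic means. This is the replacement which turns the Schr\"odinger current into
Kijowski's arrival rate \cite{K74,BEM02}.

If $\SM$ is constant and $\beta_1=\beta_2=\beta$, then $g=\beta(\mu_1-\mu_2)$ is constant and
\begin{equation}
\dSr(t)=\beta(\mu_1-\mu_2)\,\psi^*(t)\,\TM\,\psi(t)\,.
\label{iso}
\end{equation}
Up to the prefactor, this is the standard current operator of mesoscopic scattering theory \cite{B92}.
By (\ref{dS}) and (\ref{dirac}), in the Dirac junction it is {\it exactly} the local operator $\dS(t)$.

By {\it finite bandwidth} we mean that the integral in (\ref{Sr}) is restricted to
$|\omega|\leq\Lambda$. This cutoff is removed in section III.B. For $I=\RR$ the contributions of the
Fermi sea to the two terms of $\dSr$ cancel, so no subtraction is needed.

\section{Entropy production correlation functions}

\subsection{The one-point function}

Using (\ref{K}), one finds
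\begin{equation}
\langle\Sigma[f]\rangle=\langle\Sl[f]\rangle=\hat f(0)\int_I\frac{\rd\omega}{2\pi}\,\tau\,g\,D\,.
\label{mean}
\end{equation}
For $f\geq0$, $f\neq0$, this is strictly positive, unless the reservoirs are in equilibrium with each
other or $\tau$ vanishes almost everywhere. Outside these two cases, (\ref{main}) makes every moment
strictly positive.

\subsection{The $n$-point function}

By Wick's theorem, $\langle\Sigma[f]^n\rangle$ is a finite sum of products of cycles. Up to a sign, a
cycle of length $\ell$ equals
\begin{equation}
\int\prod_{j=1}^\ell\Big[\frac{\rd\omega_j}{2\pi}\,s(\omega_j)\,\hat f(\omega_j-\omega_{j+1})\Big]\,
\tr\big[\sigma_zK_1(\omega_1)\cdots\sigma_zK_\ell(\omega_\ell)\big]\,,\qquad\omega_{\ell+1}=\omega_1\,.
\label{cycle}
\end{equation}
Here $K_j=K$ if the creation operator in the corresponding contraction stands on the left, and
$K_j=\II-K$ otherwise.

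These integrals converge absolutely for $\Lambda=\infty$. For $\ell=1$ one has (\ref{mean}). For
$\ell\geq2$, a cycle visits the factors of $\Sigma[f]^n$ at least once in increasing and once in
decreasing order. It therefore contains both a factor $K(\omega_a)$ and a factor $\II-K(\omega_b)$. With
$\beta=\min\beta_i$ and $\omega^\pm=\max(\pm\omega,0)$, we have
\begin{equation}
\|K(\omega)\|\leq C\e^{-\beta\omega^+}\,,\qquad\|\II-K(\omega)\|\leq C\e^{-\beta\omega^-}\,,\qquad
\max_j|\omega_j|\leq\omega_a^++\omega_b^-+\sum_j|\omega_j-\omega_{j+1}|\,.
\end{equation}
Since $s$ grows at most linearly and $\hat f$ decreases rapidly, the integrand decays faster than any
power of $\max_j|\omega_j|$. By dominated convergence, the moments at finite bandwidth tend to those of
$\Sigma[f]$ as $\Lambda\to\infty$.

The individual cycles have no definite sign, and neither have the cumulants. For example, at low
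temperature and long times the third cumulant of the transferred charge is proportional to
$-2\tau^2(1-\tau)(\mu_1-\mu_2)$ \cite{LL92,SHP06}. The bound (\ref{main}) therefore cannot be proved
term by term.

\subsection{The local operator at short times}

Consider the Schr\"odinger junction at a critical point with $\tau>0$. There $\SM$ is constant, with
eigenvalues $1$ and $-1$ \cite{MSS17}. Take the window $f_T(t)=(2\pi T^2)^{-1/2}\e^{-t^2/2T^2}$, which
satisfies both $f_T\geq0$ and $\hat f_T\geq0$. We show in appendix B that
\begin{equation}
\lim_{T\to0}T^5\,\langle\Sl[f_T]^3\rangle=C_0\,\tau\,(\beta_2-\beta_1)^3\,\langle j_1\rangle\,,
\label{short}
\end{equation}
where $C_0>0$ is the numerical constant (\ref{C0}) and
\begin{equation}
\langle j_1\rangle=\tau\int_0^\infty\frac{\rd\omega}{2\pi}\,D=
\frac\tau{2\pi}\Big[\frac{\ln(1+\e^{\beta_1\mu_1})}{\beta_1}-\frac{\ln(1+\e^{\beta_2\mu_2})}{\beta_2}\Big]\,.
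\end{equation}
Let $R_1$ be the hot reservoir, $\beta_1<\beta_2$. For large enough $\mu_2$ one has
$\langle j_1\rangle<0$, and the limit (\ref{short}) is negative. This proves (b). The zero frequency
bound (\ref{old}) thus does not extend to short times for the local operator, even at $\tau=1$.

\section{Probability distribution of the entropy production at finite time}

\subsection{Dominance of positive entropy production}

Let $q$ be any positive trace class operator on $L^2(I,\rd\omega/2\pi)$, and define
\begin{equation}
X_q=\int_{I^2}\frac{\rd\omega\,\rd\omega'}{(2\pi)^2}\,q(\omega,\omega')\,
\big[b_+^*(\omega)b_+(\omega')-b_-^*(\omega)b_-(\omega')\big]\,.
\end{equation}
We prove that for every continuous non-decreasing function $F$
\begin{equation}
\langle F(X_q)\rangle\geq\langle F(-X_q)\rangle\,.
\label{dom}
\end{equation}

At finite bandwidth $\Sigma[f]$ is of this form, with
\begin{equation}
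q(\omega,\omega')=\sqrt{s(\omega)}\,\hat f(\omega-\omega')\sqrt{s(\omega')}\,,\qquad
|\omega|,|\omega'|\leq\Lambda\,.
\end{equation}
Indeed, for integrable $f\geq0$ one has $q=Z^*Z$, where $Z$ has the square integrable kernel
$\sqrt{f(t)}\,\e^{-\ri\omega t}\sqrt{s(\omega)}$.

To prove (\ref{dom}), let $q_j\geq0$ and $u_j$ be the eigenvalues and orthonormal eigenfunctions of
$q$. Set $b_{\pm j}=\int_I\frac{\rd\omega}{2\pi}\,\overline u_j\,b_\pm$. The occupation numbers
$n_{\pm j}=b_{\pm j}^*b_{\pm j}$ are commuting projections, and
\begin{equation}
X_q=\sum_jq_j\,(n_{+j}-n_{-j})\,.
\label{occ}
\end{equation}
The series converges in norm. Thus $X_q$ is bounded and self-adjoint, it has a true probability
distribution, and it suffices to treat a finite sum $j=1,\dots,m$.

Let $Y_\pm\subset\{1,\dots,m\}$ be the sets of occupied modes of the two species. By Wick's theorem,
the expectation value of a product of distinct occupation numbers is the corresponding principal minor
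of the matrix
\begin{equation}
\langle b_{\alpha j}^*b_{\alpha'l}\rangle=\int_I\frac{\rd\omega}{2\pi}\,u_j\,\overline u_l\,K_{\alpha\alpha'}\,.
\end{equation}
In other words, $(Y_+,Y_-)$ has a determinantal distribution. By (\ref{K}), its kernel has the block
structure
\begin{equation}
M=\begin{pmatrix}A&R\\R&B\end{pmatrix}\,,\qquad0\leq M\leq\II\,,\qquad R=R^*\,,\qquad A\geq B\,.
\label{block}
\end{equation}
The last two properties hold because $K_{+-}=K_{-+}$ is real and $K_{++}-K_{--}=\sqrt\tau\,|D|\geq0$.

We show in appendix A that (\ref{block}) implies
\begin{equation}
{\rm E}_M\,\Phi(Y_+,Y_-)\geq{\rm E}_M\,\Phi(Y_-,Y_+)
\label{swap}
\end{equation}
for every function $\Phi$ which is non-decreasing in its first argument and non-increasing in its
second, with respect to inclusion. Choosing
$\Phi(Y_+,Y_-)=F\big(\sum_{j\in Y_+}q_j-\sum_{j\in Y_-}q_j\big)$ gives (\ref{dom}).

The indicator of $[x,\infty)$ is a bounded pointwise limit of continuous non-decreasing functions, so
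(\ref{tails}) follows. In particular, a negative entropy production never has probability larger than
$1/2$. In the setting of (\ref{iso}) with $\mu_1>\mu_2$, the same inequality holds for the charge
transferred during any time interval.

For a single mode with $M=K(\omega)$ and $q_1=s(\omega)$, the values $\pm s$ have the probabilities
\begin{equation}
K_{\pm\pm}-\det K=\tfrac12\big(d_1+d_2-2d_1d_2\pm\sqrt\tau\,|D|\big)\,.
\end{equation}
This is the distribution found in \cite{MSS17}, and (\ref{dom}) with $F(x)=x^{2k-1}$ reduces to the odd
cases of (\ref{old}).

\subsection{Bounds on the moments}

Let $Q(p)$, $0<p<1$, be the quantile function of $X_q$. That of $-X_q$ is $-Q(1-p)$ almost everywhere.
The dominance just proved orders the two quantile functions, so that
\begin{equation}
h(p)\equiv\tfrac12\,[Q(p)+Q(1-p)]\geq0\quad\text{for almost all }p\,.
\end{equation}
For $h\geq0$ and real $y$, the binomial formula gives $(h+y)^n+(h-y)^n\geq2h^n$, because only even
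powers of $y$ survive. Combining this with Jensen's inequality, we obtain
\begin{equation}
\langle X_q^n\rangle=\int_0^1\rd p\,\frac{Q(p)^n+Q(1-p)^n}2\geq\int_0^1\rd p\,h(p)^n
\geq\Big[\int_0^1\rd p\,h(p)\Big]^n=\langle X_q\rangle^n\geq0\,.
\label{mom}
\end{equation}
This is (\ref{main}) at finite bandwidth. The limit $\Lambda\to\infty$, established in section III.B,
completes the proof of (a).

The bound is optimal. For the windows $f(t/T)/T$, a cycle (\ref{cycle}) of length $\ell$ is
$O(T^{1-\ell})$ as $T\to\infty$. When the mean is positive, the ratio
$\langle\Sigma^n\rangle/\langle\Sigma\rangle^n$ therefore tends to $1$.

\subsection{Comment on other states}

It was asked in \cite{MSS17} which other states share the property (\ref{old}), and a family of examples
was given in \cite{M22}. The proof of (\ref{dom}) and (\ref{mom}) uses only the quasi-free character of
the state and the structure (\ref{block}). It therefore covers the following cases.

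\medskip
(i) {\it Non-thermal reservoirs.} The $d_i$ may be arbitrary occupation functions, provided that
$gD\geq0$.

(ii) {\it Non-stationary sources.} Let $\SM$ and $g>0$ be constant, and let the two leads be fed
independently, in gauge invariant quasi-free states with one-particle density matrices $\rho_1$ and
$\rho_2$. Then $K_{++}-K_{--}=\sqrt\tau\,(\rho_1-\rho_2)$ and
$K_{+-}=K_{-+}=-\frac12\sqrt{1-\tau}\,(\rho_1-\rho_2)$, so the condition is $\rho_1\geq\rho_2$. It is
satisfied by the minimal excitation pulses of \cite{KKL06}, which add particles to a Fermi sea. For
$\tau>0$ the condition is also necessary, because
$\langle X_q\rangle=\sqrt\tau\,\tr[q(\rho_1-\rho_2)]$. In this class, positivity of the mean for all $q$
is thus {\it equivalent} to (\ref{dom}) for all $q$.

(iii) {\it Mixtures.} Inequality (\ref{dom}) is linear in the state. Hence (\ref{dom}) and (\ref{mom})
hold in all convex combinations of the above states, which in general are not quasi-free.

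(iv) {\it Several channels per reservoir.} The polar decomposition of $\SM(\omega)$ reduces $\TM$ to a
direct sum of blocks (\ref{T}) and a zero block. The required rotations act within each reservoir and
preserve the LB state, so the modes $b_\pm$ merely acquire a channel index.

\section{The interacting junction}

\subsection{Flux and force}

We now let the leads be TL liquids with arbitrary Luttinger parameters $\kappa_i>0$. We use the
bosonised description of the junction and of its steady state developed in \cite{MS13,GT15}. Set
$\kappa=\kappa_1+\kappa_2$ and $\xi_i=\sqrt{\kappa_i/\kappa}$. At the conducting fixed point, the
incoming chiral currents $J=(J_1,J_2)$ scatter into
\begin{equation}
J^{\rm out}=(2\,\xi\,\xi^{\rm T}-\II)\,J\,.
\end{equation}
The energy transmission probability is $\tau=4\xi_1^2\xi_2^2$, which can take any value in $(0,1]$. The
particle and energy currents are
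\begin{equation}
j_i=\sqrt{\kappa_i}\,(J_i-J_i^{\rm out})\,,\qquad
\theta_i=\pi\,{:}\,J_i^2-(J_i^{\rm out})^2\,{:}\,.
\end{equation}
In the steady state $J_1$ and $J_2$ are independent Gaussian fields, with
\begin{equation}
\langle J_i\rangle=\frac{\sqrt{\kappa_i}\,\mu_i}{2\pi}\,,\qquad
\langle J_i(t)J_i(0)\rangle^{\rm conn}=\int\frac{\rd\nu}{2\pi}\,\e^{-\ri\nu t}\,W_i(\nu)\,,\qquad
W_i(\nu)=\frac1{2\pi}\,\frac\nu{1-\e^{-\beta_i\nu}}\,.
\label{W}
\end{equation}

Introduce $u=\xi_1J_1+\xi_2J_2$ and $v=\xi_2J_1-\xi_1J_2$. The junction preserves $u$ and reverses $v$.
It follows that $j_1=\sqrt{\tau\kappa}\,v$ and $\theta_1=2\pi\sqrt\tau\,uv$. No normal ordering is
needed here, since $u$ and $v$ have vanishing contraction in the vacuum. The local operator (\ref{dS})
now {\it factorises} into a flux and a force:
\begin{equation}
\dS=j\,\phi\,,\qquad j\equiv j_1\,,\qquad
\phi=\beta_1\mu_1-\beta_2\mu_2+(\beta_2-\beta_1)\,\frac{2\pi u}{\sqrt\kappa}\,.
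\label{fact}
\end{equation}
Both factors are Gaussian. Their mean values
\begin{equation}
\langle j\rangle=\frac{\tau\kappa}{4\pi}\,(\mu_1-\mu_2)\,,\qquad
\langle\phi\rangle=(\beta_1\xi_2^2+\beta_2\xi_1^2)(\mu_1-\mu_2)
\label{means}
\end{equation}
have the same sign. The Fourier transforms of their connected two-point functions, defined as in
(\ref{W}), are
\begin{gather}
G_{jj}=\tau\kappa\,(\xi_2^2W_1+\xi_1^2W_2)\,,\qquad
G_{\phi\phi}=\frac{4\pi^2}\kappa\,(\beta_2-\beta_1)^2(\xi_1^2W_1+\xi_2^2W_2)\,,\nonumber\\
G_{j\phi}=G_{\phi j}=\pi\tau\,(\beta_2-\beta_1)(W_1-W_2)\,.
\label{G}
\end{gather}
For every real $\nu$, the function $\nu/(1-\e^{-\beta\nu})$ is positive and decreasing in $\beta$. Hence
{\it all} the functions (\ref{G}), including the mixed ones, are non-negative. They are also bounded by
$C(1+|\nu|)\e^{-\beta\nu^-}$, with $\beta=\min\beta_i$.

\subsection{Positivity at all frequencies}

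The one-point function is
\begin{equation}
\langle\dS\rangle=\langle j\rangle\langle\phi\rangle+\int\frac{\rd\nu}{2\pi}\,G_{j\phi}
=\frac\tau{4\pi}\,(\kappa_1\beta_2+\kappa_2\beta_1)(\mu_1-\mu_2)^2
+\frac{\pi\tau}{12}\,(\beta_2-\beta_1)\Big(\frac1{\beta_1^2}-\frac1{\beta_2^2}\Big)\geq0\,.
\end{equation}
For $\kappa_1=\kappa_2=1$ and $\mu_1=\mu_2$ it agrees with the degenerate limit at $\tau=1$ in
\cite{MSS17}. For $n\geq2$ we write
\begin{equation}
\langle\dS(t_1)\cdots\dS(t_n)\rangle^{\rm conn}=\int\prod_{k=1}^n\Big[\frac{\rd\nu_k}{2\pi}\,
\e^{-\ri\nu_kt_k}\Big]\,2\pi\delta\Big(\sum_k\nu_k\Big)\,{\cal C}_n(\nu_1,\dots,\nu_n)\,.
\end{equation}
By (\ref{fact}), each vertex of the bosonic Wick expansion has two legs and coefficient $+1$. A
connected diagram is therefore either an open chain or a ring.

A {\it chain} has $n-1$ lines, whose frequencies are fixed by the $\nu_k$. It equals the product of
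$n-1$ functions (\ref{G}) and of the mean values at its two ends. The latter give
$\langle j\rangle^2$, $\langle\phi\rangle^2$ or $\langle j\rangle\langle\phi\rangle$, and each of these
is non-negative by (\ref{means}).

A {\it ring} is the integral of a product of $n$ functions (\ref{G}) over one loop frequency $\eta$.
Going around the ring, the vertex label increases at least once and decreases at least once. One line
thus carries $\eta$ and another $-\eta$, up to partial sums of the $\nu_k$. The integrand decays
exponentially in both directions, and the integral is non-negative and polynomially bounded in the
$\nu_k$.

Summing the diagrams, we conclude that
\begin{equation}
{\cal C}_n(\nu_1,\dots,\nu_n)\geq0\qquad\text{for all }n\text{ and all }\nu_1+\dots+\nu_n=0\,.
\label{Cn}
\end{equation}
The $n$-th cumulant of $\Sl[f]$ is the integral of ${\cal C}_n$ against $\prod_k\hat f(-\nu_k)$. If
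$\hat f\geq0$, all cumulants are therefore non-negative. A moment is a sum of products of cumulants, one
of which is the $n$-th power of the mean, so
\begin{equation}
\langle\Sl[f]^n\rangle\geq\langle\Sl[f]\rangle^n\geq0\,.
\end{equation}
This proves (c). The case $\kappa_1=\kappa_2=1$ is the Dirac junction with $\tau=1$, now at arbitrary
temperatures.

The long time counting statistics of this junction was derived in \cite{GT15}, and for full
transmission in \cite{BD12}. The use of windows with $\hat f\geq0$ to control the sign of Wick diagrams
is taken from the study of vacuum stress tensor fluctuations by Fewster and Ford \cite{FF}. What makes it
applicable away from equilibrium is the factorisation (\ref{fact}), together with the signs in
(\ref{means}) and (\ref{G}).

\section{Outlook and conclusions}

The positivity of the moments of the entropy production is not tied to the zero frequency limit. For
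the time-resolved operator it holds on every time scale and for every scatterer between two reservoirs.
It takes the sharper form (\ref{main}), and it originates in the dominance (\ref{tails}) of positive
over negative values.

For the local operator the answer depends on the junction. The bound holds in the isothermal Dirac
junction for all $f\geq0$, and in the interacting TL junction for all $\hat f\geq0$. It fails in the
critical Schr\"odinger junction when particles are driven from cold to hot.

We have not settled the case of the local operator in the Dirac junction with both $\tau<1$ and
$\beta_1\neq\beta_2$, nor in the isothermal Schr\"odinger junction. There, (a) applies to $\dSr$ only.
We also do not know whether the TL bound extends to all windows $f\geq0$.

\appendix

\section{Proof of the exchange inequality}

Let $M$ be a Hermitian matrix indexed by a finite set, with $0\leq M\leq\II$. The determinantal measure
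with kernel $M$ is defined by $\Prob(Y\supset Y_0)=\det M|_{Y_0}$, or equivalently by
\begin{equation}
P_M(Y)=(-1)^{|Y^c|}\det(M-\II_{Y^c})\,,
\label{A1}
\end{equation}
where $\II_{Y^c}$ is the diagonal projection on the complement of $Y$. If $0<M<\II$, then $P_M(Y)>0$ for
all $Y$, because $P_M(Y)$ equals $\det(\II-M)$ times a principal minor of $M(\II-M)^{-1}$. We use the
following theorem \cite{Ly03,BBL09}, of which a short proof is given in section 2.4 of \cite{Ly14}.

\medskip
{\it If $0\leq M\leq M'\leq\II$, then ${\rm E}_M\Phi\leq{\rm E}_{M'}\Phi$ for every function $\Phi(Y)$
which is non-decreasing with respect to inclusion.}
\medskip

The theorem does not give (\ref{swap}) directly, since exchanging the species raises one block of the
kernel and lowers the other. We treat one block at a time. Let $\Phi$ be as in (\ref{swap}), and let
\begin{equation}
M=\begin{pmatrix}A&R\\R^*&B\end{pmatrix}\,,\qquad0<M<\II\,.
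\end{equation}

(i) Since $0<B<\II$, the matrix $B-\II_{Y_-^c}$ is invertible. Taking the Schur complement in
(\ref{A1}), one gets
\begin{equation}
P_M(Y_+,Y_-)=P_B(Y_-)\,(-1)^{|Y_+^c|}\det\big(A'-\II_{Y_+^c}\big)\,,\qquad
A'=A-R\,(B-\II_{Y_-^c})^{-1}R^*\,.
\label{A2}
\end{equation}
The factor multiplying $P_B(Y_-)$ is a conditional probability, and it is strictly positive. Summing it
over all $Y_+\supset Y_0$ gives $\det A'|_{Y_0}$. Summing it over all $Y_+$ disjoint from $Y_0$ gives
$\det(\II-A')|_{Y_0}$. All principal minors of the Hermitian matrices $A'$ and $\II-A'$ are thus
positive, and $0<A'<\II$. Given $Y_-$, the set $Y_+$ is therefore determinantal with kernel $A'$.

(ii) Let $\Delta\geq0$ and replace $A$ by $A+\varepsilon\Delta$, with $\varepsilon>0$ small enough to
preserve $0<M<\II$. In (\ref{A2}) the factor $P_B$ is unchanged, while $A'$ becomes
$A'+\varepsilon\Delta$ for every $Y_-$. By the quoted theorem, the conditional mean of $\Phi$ does not
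decrease. The derivative of ${\rm E}_M\Phi$ in the direction $\Delta\oplus0$ is hence non-negative.

(iii) Conditioning on $Y_+$ instead, and using that $\Phi$ is non-increasing in $Y_-$, one finds that the
derivative in the direction $0\oplus(-\Delta)$ is non-negative as well. Since ${\rm E}_M\Phi$ is a
polynomial in the entries of $M$, the two derivatives add. Thus the derivative in the direction
$\Delta\oplus(-\Delta)$ is non-negative at every $0<M<\II$.

(iv) Assume now $R=R^*$ and $\Delta\equiv A-B\geq0$. The pair $(Y_-,Y_+)$ has the kernel
\begin{equation}
\widetilde M=\begin{pmatrix}B&R\\R&A\end{pmatrix}\,,\qquad M-\widetilde M=\Delta\oplus(-\Delta)\,.
\end{equation}
The segment from $\widetilde M$ to $M$ lies strictly between $0$ and $\II$. Integrating (iii) along it
gives ${\rm E}_M\Phi\geq{\rm E}_{\widetilde M}\Phi$, which is (\ref{swap}).

(v) If only $0\leq M\leq\II$, apply (iv) to $(1-2\varepsilon)M+\varepsilon\II$ and let
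$\varepsilon\to0$.

\section{Derivation of the short time limit}

At a critical point $\SM=ee^*-oo^*$, where $e$ and $o$ are orthonormal vectors. Choose their phases so
that the first components $e_1$ and $o_1$ are positive. Then $2e_1o_1=\sqrt\tau$. By (\ref{schr}) and
(\ref{J}), $\Sl[f_T]$ has the one-particle kernel
\begin{equation}
k(\omega,\omega')=\sqrt\tau\;\e^{-T^2(\omega-\omega')^2/2}\,g\Big(\frac{\omega+\omega'}2\Big)
\Big[\Big(\frac{\omega'}\omega\Big)^{1/4}e\,o^*+\Big(\frac\omega{\omega'}\Big)^{1/4}o\,e^*\Big]\,.
\end{equation}
With $d={\rm diag}(d_1,d_2)$, Wick's theorem gives
\begin{equation}
\langle\Sl[f_T]^3\rangle=\tr(dk^3)-3\,\tr(dkdk^2)+2\,\tr(dkdkdk)
+3\,\tr(dk)\big[\tr(dk^2)-\tr(dkdk)\big]+[\tr(dk)]^3\,,
\label{B1}
\end{equation}
where the traces include the energy integrations.

In each trace, every energy appears at the origin with a power not smaller than $-1/2$, which is
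integrable. At large energy we use $\|d(\omega)\|\leq C\e^{-\beta\omega}$, with $\beta=\min\beta_i$, and
\begin{equation}
\e^{-T^2(\omega-\omega')^2/2}\leq C\,\e^{\beta\omega/4}\,\e^{-\beta T\omega'/4}\,,\qquad T\leq1\,.
\label{B2}
\end{equation}
The traces in which every energy is weighted by $d$ stay bounded as $T\to0$. In $\tr(dk^2)$ and
$\tr(dkdk^2)$ exactly one energy $\omega'$ is unweighted. It enters two kernels, which together grow at
most as $\omega'^{\,5/2}$. By (\ref{B2}) these traces are $O(T^{-7/2})$.

It remains to evaluate the first term of (\ref{B1}). Since $d=d_2\II+DP$, one has
$o^*d\,e=e^*d\,o=\sqrt\tau\,D/2$. Therefore
\begin{align}
\tr(dk^3)=\frac{\tau^2}2\int\frac{\rd\omega\,\rd\omega_1\rd\omega_2}{(2\pi)^3}\;&D(\omega)\,
\frac{\omega_1+\omega_2}{\sqrt{\omega_1\omega_2}}\;
g\Big(\frac{\omega+\omega_1}2\Big)g\Big(\frac{\omega_1+\omega_2}2\Big)g\Big(\frac{\omega_2+\omega}2\Big)
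\nonumber\\
&\times\e^{-T^2[(\omega-\omega_1)^2+(\omega_1-\omega_2)^2+(\omega_2-\omega)^2]/2}\,.
\end{align}
Substitute $\omega_i=x_i/T$ and multiply by $T^5$. Because $g$ is affine with slope $\beta_2-\beta_1$,
the product of the three factors $Tg$ tends to $(\beta_2-\beta_1)^3x_1x_2(x_1+x_2)/8$. By (\ref{B2}),
the integrand is dominated for $T\leq1$ by
\begin{equation}
C\,(1+\omega+x_1+x_2)^3\,\frac{x_1+x_2}{\sqrt{x_1x_2}}\;\e^{-\beta\omega/2-\beta(x_1+x_2)/4}\,.
\end{equation}
Passing to the limit under the integral, we obtain (\ref{short}) with
\begin{equation}
C_0=\frac1{64\pi^2}\int_0^\infty\!\!\int_0^\infty\rd x_1\rd x_2\,\sqrt{x_1x_2}\,(x_1+x_2)^2\,
\e^{-(x_1^2-x_1x_2+x_2^2)}>0\,.
\label{C0}
\end{equation}

\end{document}
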